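\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\cT}{\mathcal T}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\re}{\operatorname{Re}}

\title{On the real-rootedness of Ehrhart $h^*$-polynomials\\ of poset permutahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The poset permutahedron $\Pi_P$ of a poset $P$ with $d$ elements is the intersection of the permutahedron with the order cone of $P$. Its double is a lattice polytope. For a chain, this is the $(132,213)$-avoiding permutahedron, whose $h^*$-polynomial de Castro proved to be real-rooted for $d\le1000$ and for $d\ge2^{62}$. We prove that the $h^*$-polynomial of $2\Pi_P$ has $d-1$ simple negative zeros for every poset with $d\ge256$. The zeros are separated by explicit points that depend only on $d$. The same points work for every lattice polytope cut by an order cone from a permutahedron whose defining entries are at least two apart. The proof splits the polytope into half-open chambers and bounds the corrections in the Brion--Vergne formula uniformly over the chambers. The chain case, together with de Castro's finite certificate, gives his conjecture for all $d$. General posets with fewer than $256$ elements remain open.
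\end{abstract}

\noindent\textbf{Keywords.} Ehrhart theory; poset permutahedra; pattern avoidance; real-rootedness; Euler--Maclaurin formula.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 52B20, 05A15, 26C10; 06A07.

\section{Introduction}

Lattice zonotopes have real-rooted Ehrhart numerators \cite[Theorem~1.2]{BJM}, but cutting a zonotope with the order cone of a poset can destroy this property. For the unit cube the resulting polytopes are the order polytopes, and Stembridge found examples with nonreal zeros \cite{Stembridge}. We show that the doubled permutahedron behaves differently. Once the dimension is moderately large, no order cone destroys real-rootedness, and each zero stays in an interval that does not depend on the poset.

Let $\lambda=(\lambda_1<\cdots<\lambda_d)$ be an integer vector, and let $\Pi(\lambda)$ be the convex hull of its coordinate permutations. For a poset $P$ on $[d]=\{1,\ldots,d\}$, put
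\[
 \Pi_P(\lambda)=\{a\in\Pi(\lambda):a_i\le a_j\text{ whenever }i\le_Pj\}.
\]
This polytope has dimension $d-1$. When its vertices are integral, its $h^*$-polynomial $H_{P,\lambda}$ is given by
\[
 \sum_{m\ge0}|m\Pi_P(\lambda)\cap\Z^d|\,t^m=\frac{H_{P,\lambda}(t)}{(1-t)^d}.
\]

The choice $\lambda=(1,\ldots,d)$ gives the \emph{poset permutahedron} $\Pi_P$ of Black, Rehberg, and Sanyal \cite{BRS}. An antichain gives the permutahedron itself. For a chain, $2\Pi_P$ is lattice equivalent to the convex hull $P_d(132,213)$ of the permutations avoiding $132$ and $213$ \cite[Theorem~1]{deCastro}, a polytope introduced by Davis and Sagan \cite{DavisSagan}. We write $H_d(t)$ for its $h^*$-polynomial. In general $2\Pi_P$ is a union of permuted copies of the chain polytope, so it is a lattice polytope.

These copies can be made disjoint by removing from each one the facets indexed by a descent set. Table~\ref{tab:four} lists the resulting numerators for $d=4$. They alternate in sign at common points, so their sums do too. Our aim is to find such points in large dimension, for all $2^{d-1}$ descent sets at once.

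\begin{table}[ht]
\centering
\caption{Numerators of the half-open chambers for $\lambda=(2,4,6,8)$. Each is negative at $t=-1/8$ and positive at $t=-1$. The table is not used in the proofs.}
\label{tab:four}
\small
\begin{tabular}{@{}ll@{\qquad}ll@{}}
\toprule
Descent set & Ascending coefficients & Descent set & Ascending coefficients\\
\midrule
$\varnothing$ & $(1,12,18,1)$ & $\{1,3\}$ & $(0,7,21,4)$\\
$\{1\}$, $\{3\}$ & $(0,10,20,2)$ & $\{1,2\}$, $\{2,3\}$ & $(0,6,22,4)$\\
$\{2\}$ & $(0,10,19,3)$ & $\{1,2,3\}$ & $(0,4,21,7)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection*{Main results}

Define the \emph{test points} $0=t_0>t_1>\cdots>t_{d-1}=-\infty$ by
\[
 t_1=-5^{1-d},\qquad t_j=-\exp\Bigl(-\pi\cot\frac{j\pi}{d}\Bigr)\quad(2\le j\le d-2).
\]

\begin{theorem}\label{thm:main}
Let $P$ be a poset with $d\ge256$ elements. Suppose that $\lambda_{k+1}-\lambda_k\ge2$ for all $k$ and that $\Pi_P(\lambda)$ is a lattice polytope. Then $H_{P,\lambda}(t)$ has degree $d-1$ and has exactly one zero in each interval $(t_j,t_{j-1})$, $1\le j\le d-1$. In particular, all its zeros are real, negative, and simple.
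\end{theorem}

For a chain the condition on the gaps is automatic, since integrality of the vertices forces even gaps. The theorem is proved in Sections~\ref{sec:outer} and~\ref{sec:central}, and the following consequences are deduced at the end of Section~\ref{sec:central}.

\begin{corollary}\label{cor:posets}
The $h^*$-polynomial of $2\Pi_P$ is real-rooted for every poset with at least $256$ elements. More generally, the $h^*$-polynomial of $2k\Pi_P$ is real-rooted for all but at most finitely many pairs $(P,k)$ with $k\ge1$.
\end{corollary}

\begin{corollary}\label{cor:chain}
All zeros of $H_d(t)$ are real and negative for every $d\ge3$, and they are simple for $d\ge256$.
\end{corollary}

For $d\le255$, Corollary~\ref{cor:chain} rests on the exact computation in \cite{deCastro}. Theorem~\ref{thm:main} uses no machine computation.

\subsection*{Related work}

The closest result is that of de Castro, who proved that $H_d(t)$ is real-rooted for $d\le1000$ and for $d\ge2^{62}$, and conjectured this for all $d$ \cite[Theorems~3 and~4]{deCastro}. We use his deficit coordinates. His proof starts from a closed formula obtained by averaging over the symmetric group, and then expands $H_d$ in refined Eulerian polynomials. We know no comparable formula for a general descent set, and we use neither step.

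For an arbitrary lattice polytope of dimension $n$, Jochemko proved that the $k$th dilate has a real-rooted $h^*$-polynomial whenever $k\ge n$ \cite{Jochemko}. Nill obtained real-rootedness from large lattice width in fixed dimension \cite{Nill}. In Theorem~\ref{thm:main} the required dilation does not grow with the dimension.

Our starting point is the Euler--Maclaurin formula of Brion and Vergne \cite{BrionVergne}, which extends that of Pukhlikov and Khovanskii \cite{PK}. The volume polynomial to which we apply it is, up to normalization, Postnikov's generating polynomial of mixed Eulerian numbers \cite{Postnikov}. Its quadratic relations are Klyachko's; see \cite{NadeauTewari}. We determine signs by a dominant term at the outer test points and by complex analysis at the central ones. The same division, with test points of cotangent type, was used by Cao and Fu for crown posets \cite{CaoFu}. The new ingredient here is Proposition~\ref{prop:compare}, a bound for the lattice corrections that is uniform in the dimension and in the descent set.

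\subsection*{Organization of the paper}

Section~\ref{sec:geometry} describes the half-open chambers and their volume polynomial. Section~\ref{sec:expansion} expands their lattice-point counts, and Section~\ref{sec:bounds} bounds the correction terms. Sections~\ref{sec:outer} and~\ref{sec:central} find the signs at the test points. Section~\ref{sec:conclusion} states what remains open.

\section{Linear extensions, deficits, and the volume polynomial}\label{sec:geometry}

We first reduce all posets to a single counting function. From now on $d\ge256$, $n=d-1$, and $g_k=\lambda_{k+1}-\lambda_k\ge2$. Write $\ee_k$ for the unit vectors of $\R^n$, $\one_S$ for the indicator vector of $S\subseteq[n]$, and $\one=\one_{[n]}$. Inequalities between vectors hold coordinatewise. Let $(Lu)_k=2u_k-u_{k-1}-u_{k+1}$, with $u_0=u_d=0$, and put
\[
 N(b)=|\{u\in\Z^n:u\ge0,\ Lu\le b\}|.
\]
Relabel $P$ so that the identity is a linear extension. Let $E$ be the Ehrhart polynomial of $\Pi_P(\lambda)$, and let $\Des(w)=\{k:w_k>w_{k+1}\}$.

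\begin{lemma}\label{lem:chambers}
For $m\ge1$ we have $E(m)=\sum_wN(mg-\one_{\Des(w)})$, where $w$ runs over the linear extensions of $P$.
\end{lemma}

\begin{proof}
We use the standard decomposition of $P$-partitions \cite[Section~3.15]{Stanley}. For $a\in\Z^d$ there is a unique permutation $w$ with $a_{w_1}\le\cdots\le a_{w_d}$ and strict inequality at the descents of $w$. The point $a$ lies in the order cone exactly when $w$ is a linear extension. Put $u_k=\sum_{i\le k}(a_{w_i}-m\lambda_i)$. By the majorization description of a permutahedron, $a\in m\Pi(\lambda)$ exactly when $u\ge0$ and $u_d=0$. Finally, $a_{w_{k+1}}-a_{w_k}=mg_k-(Lu)_k$.
\end{proof}

A \emph{block} is an interval $B=[p,q]\subseteq[0,d]$ with integer endpoints and length $\ell=\ell_B=q-p\ge1$. Let $L_B$ be the principal submatrix of $L$ on the indices $p<k<q$. Its determinant is $\ell$. Its inverse $G$ is symmetric, with $G_{ik}=(i-p)(q-k)/\ell$ for $i\le k$. Hence
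\begin{equation}\label{eq:green}
 0<G_{ik}\le\frac{(k-p)(q-k)}{\ell},\qquad \sum_iG_{ik}=\frac{(k-p)(q-k)}2.
\end{equation}
For $b>0$, let $V_B(b)$ be the volume of $\{u\ge0:L_Bu\le b\}\subset\R^{\ell-1}$. It involves only the $b_k$ with $p<k<q$, and $V_B=1$ if $\ell=1$. We omit the subscript $B$ when $B=[0,d]$. The permutahedron of $(1,\ldots,d)$ has relative volume $d^{d-2}$, so Stirling's inequality gives
\begin{equation}\label{eq:volume}
 V(\one)=d^{d-2}/d!\ge e^nd^{-5/2}\ge1.
\end{equation}
Put $\partial_k=\partial/\partial b_k$, $\partial_0=\partial_d=0$, $\partial=\sum_k\partial_k$, and $D_k=2\partial_k-\partial_{k-1}-\partial_{k+1}$.

\begin{lemma}\label{lem:volume}
The function $V_B$ is a homogeneous polynomial of degree $\ell-1$. For $p<i,k<q$,
\begin{equation}\label{eq:facets}
 D_kV_B=V_{[p,k]}V_{[k,q]},\qquad \partial_kD_kV_B=0,\qquad
 \partial_iV_B=\sum_kG_{ik}V_{[p,k]}V_{[k,q]}.
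\end{equation}
\end{lemma}

\begin{proof}
The polyhedron is bounded because $0\le u\le Gb$. If $u_k=0$, then $(L_Bu)_k\le0<b_k$, so at most one inequality with index $k$ is tight. Every choice of one inequality for each index gives a vertex, obtained by solving $L_{B'}u=b$ on the blocks $B'$ between the chosen zeros. Thus the polytope is simple, its normal fan does not depend on $b>0$, and its volume is polynomial.

Up to translation, adding $\varepsilon L_B\ee_k$ to $b$ moves the facet $u_k=0$ outward by $\varepsilon$. That facet is the product of the polytopes of $[p,k]$ and $[k,q]$. This proves the first identity, whose right side does not involve $b_k$. Inverting $L_B$ proves the last one.
\end{proof}

Euler's identity now gives
\begin{equation}\label{eq:recursion}
 (\ell-1)V_B=\sum_k(Gb)_kV_{[p,k]}V_{[k,q]}.
\end{equation}
By induction, $V_B$ has nonnegative coefficients and contains the monomial $\prod_{p<k<q}b_k$.

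A set $C$ of interior points of $B$, called \emph{cuts}, divides $B$ into blocks. Let $V^C$ be the product of their volume polynomials. These products are linearly independent, since $\prod_{k\notin C}b_k$ occurs in $V^C$ and in no other product of the same degree. Call a nonnegative combination of them \emph{effective}. By \eqref{eq:facets}, each $\partial_i$ preserves effective polynomials.

For polynomials $X,Y$ in the $\partial_i$ with nonnegative coefficients, write $X\preceq Y$ if $(Y-X)V_B$ is effective. Such inequalities can be added and multiplied. By \eqref{eq:green} and \eqref{eq:facets},
\begin{equation}\label{eq:dominate}
 \partial_i\preceq2\partial/\ell.
\end{equation}
In particular, Euler's identity shows that
\begin{equation}\label{eq:logder}
 \partial_iV_B(x)\le2\xi V_B(x)\qquad\text{if all }x_k\ge1/\xi>0.
\end{equation}

The first test point will require a crude lower bound for $N$.

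\begin{lemma}\label{lem:lower}
If $b\in\Z^n$ and $b\ge\one$, then $N(b)\ge V(b)/8$.
\end{lemma}

\begin{proof}
Put $b'=(1-2/d)b$. The set $\{c\ge0:Gc\le Gb'\}$ has volume $dV(b')$ and is closed under rounding down. It therefore contains at least $dV(b')$ integer points $c$. The vectors $0,\ee_1,\ldots,\ee_n$ represent $\Z^n/L\Z^n$, so for each $c$ one of them, say $\ee$, makes $u=G(b-c-\ee)$ integral. Then $Lu\le b$, and $u\ge\frac2dG\one-G\ee\ge0$ by \eqref{eq:green}. Each $u$ arises at most $d$ times. Hence $N(b)\ge(1-2/d)^nV(b)\ge V(b)/8$.
\end{proof}

\section{The Euler--Maclaurin expansion}\label{sec:expansion}

The polytopes counted by $N$ are simple but not unimodular, so the passage from $V$ to $N$ involves roots of unity. In this section we organize them by blocks.

We use the following theorem of Brion and Vergne \cite[Section~3]{BrionVergne}. Let $v_1,\ldots,v_s$ generate $\Z^n$ and lie in an open half-space. Let $\Omega$ be a connected open subset of their cone that meets no cone spanned by fewer than $n$ of them. On $\Omega$, the relative volume of $\{x\ge0:\sum x_iv_i=b\}$ is a polynomial $V(b)$. For $b\in\Omega\cap\Z^n$, the number of integer points of this polytope is
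\begin{equation}\label{eq:BV}
 \sum_\chi\chi(b)\prod_{i=1}^s\frac{\partial_{v_i}}{1-\chi(v_i)^{-1}e^{-\partial_{v_i}}}\,V(b).
\end{equation}
Here $\partial_v$ is the derivative along $v$, and $\chi$ runs over the characters of $\Z^n$ that are trivial on some $n$ of the vectors whose cone contains $\Omega$.

We take the vectors $\ee_k$ and $L\ee_k$, and $\Omega=\{b>0\}$. The count is then $N(b)$. The proof of Lemma~\ref{lem:volume} verifies the condition on $\Omega$. It also shows that $\chi$ occurs exactly when, for each $k$, either $\chi(\ee_k)=1$ or $\chi(L\ee_k)=1$.

For a root of unity $\zeta$, define power series $\cT_\zeta$, $\Phi_\zeta$, and $\Psi_\zeta$ by
\[
 \cT_\zeta(z)=\frac{z}{e^{z/2}-\zeta^{-1}e^{-z/2}}
 =\delta_{\zeta,1}+z\,\Phi_\zeta(z)=\Psi_\zeta(z)\,\cT_1(z).
\]
For a block $B=[p,q]$ and $\zeta^\ell=1$, put
\[
 U_{B,\zeta}=\prod_{p<k<q}\cT_{\zeta^{k-p}}(\partial_k)\,V_B,\qquad U_B=U_{B,1}.
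\]
The polynomials $U_B$ satisfy \eqref{eq:facets} in place of the $V_B$. Since $\cT_1$ is even,
\begin{equation}\label{eq:parity}
 U_B(-b)=(-1)^{\ell-1}U_B(b).
\end{equation}

A \emph{configuration} is a cut set $C\subseteq[n]$ together with an $\ell_B$th root of unity $\zeta_B$ for each of its blocks $B$. For $k\in C$, let $\zeta(k)$ be the root on the left of $k$ divided by the root on its right. The \emph{term} of the configuration is the polynomial
\begin{equation}\label{eq:term}
 \prod_{k\in C}\Phi_{\zeta(k)}(-\partial_{k-1}-\partial_{k+1})\prod_BU_{B,\zeta_B}.
\end{equation}
The configuration with no cuts and root $1$ has the term $U$.

\begin{lemma}\label{lem:expansion}
For $S\subseteq[n]$, put $\theta_S=\frac12(\one+\ee_1+\ee_n)-\one_S$. There is a linear combination $N_S$ of the terms \eqref{eq:term}, with coefficients of modulus one and coefficient $1$ on $U$, such that
\[
 N(mg-\one_S)=N_S(mg+\theta_S)
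\]
for every positive multiple $m$ of $d!$.
\end{lemma}

\begin{proof}
Each factor in \eqref{eq:BV} equals $e^{\partial_v/2}\cT_{\chi(v)}(\partial_v)$. Together the exponentials translate the argument by $\frac12(\one+L\one)=\frac12(\one+\ee_1+\ee_n)$.

Put $\chi_k=\chi(\ee_k)$, $\chi_0=\chi_d=1$, and $\zeta_k=\chi_k/\chi_{k-1}$. Then $\chi(L\ee_k)=\zeta_k/\zeta_{k+1}$. Expand the product of the factors $\cT_{\zeta_k/\zeta_{k+1}}(D_k)$, and let $C$ be the set of indices at which the summand $D_k\Phi(D_k)$ is chosen. The result is zero unless $\zeta_k=\zeta_{k+1}$ for all $k\notin C$. It is also zero if $\chi_k\ne1$ for some $k\in C$, since it then contains $\partial_kD_kV$. The surviving pairs $(\chi,C)$ correspond exactly to the configurations.

We have $\prod_{k\in C}D_kV=V^C$, and $\partial_k$ annihilates $V^C$ for $k\in C$. This gives \eqref{eq:term}. Finally, each $\chi_k$ has order at most $d$, so $\chi(mg-\one_S)=\chi(-\one_S)$ when $d!$ divides $m$.
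\end{proof}

The polynomial $F_S(z)=N_S(zg+\theta_S)$ is real, as it takes integer values at infinitely many integers. By Lemmas~\ref{lem:chambers} and~\ref{lem:expansion}, we have the polynomial identity
\begin{equation}\label{eq:sum}
 E(z)=\sum_wF_{\Des(w)}(z).
\end{equation}

\section{Bounds for the correction terms}\label{sec:bounds}

We must compare $N_S$ with $U$ at both real and complex arguments. The following notion covers the two cases at once. Let $0<\xi\le1/2$ and $b\in\CC^n$. A \emph{$\xi$-majorant at $b$} is a family of positive numbers $M_B$ such that, for every block $B=[p,q]$,
\begin{equation}\label{eq:majorant}
 |U_B(b)|\le M_B,\qquad
 \sum_{p<k<q}(k-p)(q-k)M_{[p,k]}M_{[k,q]}\le2\xi(\ell-1)M_B.
\end{equation}

\subsection{Blocks and cuts}

Fix a $\xi$-majorant at $b$.

\begin{lemma}\label{lem:derivative}
If $X$ is a monomial of degree $j$ in the $\partial_i$, then
\[
 |XU_B(b)|\le(2\xi)^jM_B\prod_{i=1}^j\Bigl(1-\frac i\ell\Bigr).
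\]
This uses \eqref{eq:majorant} only for blocks contained in $B$.
\end{lemma}

\begin{proof}
Define a linear functional by letting $\langle V^C\rangle$ be the product of the numbers $M_{B'}$ over the blocks $B'$ of $C$. If $R$ is effective, then $|\prod_k\cT_1(\partial_k)R(b)|\le\langle R\rangle$. If $R$ is also homogeneous, then \eqref{eq:green}, \eqref{eq:facets}, and \eqref{eq:majorant} give $\langle\partial R\rangle\le\xi\deg(R)\langle R\rangle$. Now use $X\preceq(2\partial/\ell)^j$.
\end{proof}

Let $\zeta$ have order $h$, and let $\ell=hr$. Put
\[
 \nu=\prod_{i=1}^{\ell-r}\Bigl(1-\frac i\ell\Bigr),\qquad
 \beta_{h,r}=\begin{cases}\nu/h,&r=1,\\ \nu h^{-r/2},&r\ge2.\end{cases}
\]
Note that $\beta_{1,r}=1$.

\begin{lemma}\label{lem:block}
For $a,a'\ge0$,
\[
 \bigl|\partial_{p+1}^a\partial_{q-1}^{a'}U_{B,\zeta}(b)\bigr|
 \le(2\xi)^{a+a'+\ell-r}\,\frac{\beta_{h,r}M_B}{a!\,a'!\,h^{2a+2a'}}.
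\]
\end{lemma}

\begin{proof}
Take $p=0$. The polynomial $U_{B,\zeta}$ has degree at most $r-1$, so we may assume $a+a'<r$. Let $I$ be the set of the $\ell-r$ interior indices not divisible by $h$, and put $\partial_I=\prod_{k\in I}\partial_k$. Then $U_{B,\zeta}=\prod_{k\in I}\Psi_{\zeta^k}(\partial_k)U_B$.

Let $\chi=e^{\ii\vartheta}$ with $0<|\vartheta|\le\pi$. We have $\Psi_\chi(0)=0$ and $\Psi_\chi(z)=1-(\chi-1)/(e^{z+\ii\vartheta}-1)$. For $s\ge1$, partial fractions give
\[
 |[z^s]\Psi_\chi|\le|1-\chi|\sum_{l\in\Z}|\vartheta+2\pi l|^{-s-1}\le\frac{|\vartheta|^{1-s}}{|1-\chi|},
\]
because $\sum_l(\vartheta+2\pi l)^{-2}=|1-\chi|^{-2}$. Also $\prod_{k\in I}|1-\zeta^k|=h^r$. With $\vartheta_k=|\arg\zeta^k|\in(0,\pi]$, the coefficients of $\prod_{k\in I}\Psi_{\zeta^k}(\partial_k)$ are therefore bounded in modulus by those of
\[
 h^{-r}\partial_I\prod_{k\in I}(1-\partial_k/\vartheta_k)^{-1}.
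\]

For $a\ge1$, the polynomial $\partial_h\partial_{2h}\cdots\partial_{(a-1)h}\partial_IU_B$ is annihilated by $D_1,\ldots,D_{ah-1}$, by \eqref{eq:facets}. So $\partial_{ah}$ acts on it as $ah\,\partial_1$. By induction,
\[
 \partial_1^a\,\partial_IU_B=\frac1{a!\,h^a}\,\partial_h\partial_{2h}\cdots\partial_{ah}\,\partial_IU_B,
\]
and the symmetric identity holds at the other end. Make both substitutions and apply Lemma~\ref{lem:derivative}. For a monomial of degree $\ell-r+s$, the product in that lemma is at most $\nu h^{-s}$. Since $2\xi\le1$, we obtain the asserted bound with $\beta_{h,r}$ replaced by
\[
 \nu h^{-r}\prod_{k\in I}\Bigl(1-\frac1{h\vartheta_k}\Bigr)^{-1}
 =\nu h^{-r}\prod_{i=1}^{h-1}\Bigl(1-\frac1{2\pi\lceil i/2\rceil}\Bigr)^{-r}
 \le\nu h^{-r}\prod_{i=1}^{h-1}\Bigl(1+\frac1i\Bigr)^{r/2}=\nu h^{-r/2}.
\]
If $r=1$, then $\partial_IU_B$ is constant and the product can be omitted.
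\end{proof}

Consider a cut between roots $\zeta,\zeta'$ of orders $h,h'$, and write $\Phi_{\zeta/\zeta'}=\sum_s\phi_sz^s$. In view of Lemma~\ref{lem:block}, this cut contributes the factor
\[
 K(\zeta,\zeta')=\sum_{a,a'\ge0}\binom{a+a'}a\frac{|\phi_{a+a'}|}{a!\,a'!\,h^{2a}(h')^{2a'}}.
\]

\begin{lemma}\label{lem:cut}
We have $K(\zeta,\zeta')\le\kappa_h\kappa_{h'}$, where $\kappa_h=\frac h2e^{h/(2\pi)}$.
\end{lemma}

\begin{proof}
Vandermonde's identity $\binom{a+a'}a=\sum_i\binom ai\binom{a'}i$ gives, for $X,Y\ge0$,
\[
 \sum_{a,a'}\binom{a+a'}a\frac{X^aY^{a'}}{a!\,a'!}=e^{X+Y}\sum_i\frac{(XY)^i}{i!^2}\le e^{X+Y+XY}.
\]
Write $\zeta/\zeta'=e^{\ii\vartheta}$ with $0\le\vartheta<2\pi$. The partial fractions of $1/\sinh$ give
\[
 |\phi_s|=\Bigl|\sum_{l\in\Z}(-1)^l(\vartheta+2\pi l)^{-s-1}\Bigr|,
\]
where $l=0$ is omitted if $\vartheta=0$. We bound each of the two alternating halves by its first term. Put $\epsilon=1/(4\pi^2)$.

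If $\zeta=\zeta'$, then $\phi_0=0$ and $|\phi_s|\le2(2\pi)^{-s-1}$. Hence $K\le(e^{1/\pi+\epsilon}-1)/\pi<0.14<\kappa_1^2$.

If $hh'=2$, then $\phi_1=0$ and $|\phi_s|\le2\pi^{-s-1}$. Hence
\[
 K\le\frac2\pi\Bigl(e^{5/(4\pi)+\epsilon}-\frac5{4\pi}\Bigr)<0.8<\kappa_1\kappa_2.
\]

In the remaining cases $hh'\ge3$, and $\vartheta$ is a nonzero multiple of $2\pi/(hh')$. By convexity,
\[
 |\phi_s|\le\vartheta^{-s-1}+(2\pi-\vartheta)^{-s-1}\le\frac32\Bigl(\frac{hh'}{2\pi}\Bigr)^{s+1}.
\]
Taking $X=h'/(2\pi h)$ and $Y=h/(2\pi h')$ gives $K\le\frac{3e^\epsilon}{4\pi}hh'e^{(h+h')/(2\pi)}$. Finally, $3e^\epsilon<\pi$.
\end{proof}

\subsection{Summing over configurations}

\begin{proposition}\label{prop:compare}
For every $S\subseteq[n]$ and every $\xi$-majorant at $b$,
\[
 |N_S(b)-U(b)|\le7\xi^2M_{[0,d]}.
\]
\end{proposition}

\begin{proof}
We first sum over the root of one block. For $i=1,2$, let $W_i(\ell)$ be the sum of $\beta_{h,r}\kappa_h^i$ over all $\ell$th roots of unity. The roots other than $1$ have $\kappa_h>1$. If $W'(\ell)$ denotes their contribution to $W_2(\ell)$, then
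\[
 W_1(\ell)\le0.587+W'(\ell),\qquad W_2(\ell)\le0.344+W'(\ell).
\]

Let $h\ge2$. The trapezoidal rule for the concave function $\log(x/\ell)$ on $[r,\ell]$ gives $\nu\le h^{-1/2}(he^{1-h})^r$. Since $\sqrt h\,e^{1-0.68h}\le1$, it follows that
\[
 \beta_{h,r}\kappa_h^2e^{0.32\ell}\le
 \begin{cases}\frac14h^{3/2}e^{1-0.36h},&r=1,\\[2pt] \frac14h^{5/2}e^{2-1.04h},&r\ge2.\end{cases}
\]
Both expressions have maximum below $1.4$ on $h>0$. Thus $W'(\ell)\le1.4(\ell-1)e^{-0.32\ell}$. This is below $1.2$ for all $\ell$, and below $0.002$ for $\ell\ge32$. Directly, $W'(2)=\frac14e^{2/\pi}<0.473$ and $W'(3)=\frac13e^{3/\pi}<0.867$. Consequently
\begin{equation}\label{eq:weights}
 W_1(\ell)\le0.587\,\ell,\qquad W_2(\ell)\le0.41\,\ell\qquad(\ell\ge1).
\end{equation}

Next we sum over the cuts. Removing the first block repeatedly and using \eqref{eq:majorant} gives
\begin{equation}\label{eq:cutsum}
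 \sum_{|C|=j}\prod_B\ell_BM_B\le(2\xi)^jd\,M_{[0,d]}.
\end{equation}
Expand each term \eqref{eq:term} and apply Lemmas~\ref{lem:block} and~\ref{lem:cut}, followed by \eqref{eq:cutsum}. Every contribution other than $U$ carries at least two factors $2\xi$. For $j\ge2$ this is clear. For $j=1$, a nonzero contribution has a nontrivial root or a derivative at the cut, since $\Phi_1(0)=0$. For $j=0$ we have $\ell-r\ge d/2$. We extract $(2\xi)^2M_{[0,d]}$ and replace the other factors $2\xi$ by $1$.

What remains is at most $0.002$ for $j=0$. For $j\ge1$ it is at most
\[
 \max_{|C|=j}\ d\prod_B\frac{W(\ell_B)}{\ell_B},
\]
where $W=W_1$ for the two end blocks and $W=W_2$ for the others. A longest block has $d/\ell_B\le j+1$. Apply \eqref{eq:weights} to all other blocks. If $j\le7$, the longest block has length at least $32$, so its weight is at most $0.589$ at an end and at most $0.346$ in the interior. In both cases the maximum is at most $0.35(j+1)0.41^{j-1}$. For $j\ge8$ the two weights are at most $1.79$ and $1.55$, and the bound holds with $1.35$ in place of $0.35$. The total is at most
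\[
 0.002+0.35\sum_{j\ge1}(j+1)0.41^{j-1}+\sum_{j\ge8}(j+1)0.41^{j-1}<0.002+1.6+0.04<\frac74.\qedhere
\]
\end{proof}

\subsection{Two majorants}

Call a real polynomial $F$ \emph{admissible} if there is $\theta\in\R^n$, with $|\theta_1|,|\theta_n|\le1$ and $|\theta_k|\le1/2$ otherwise, such that
\[
 |F(z)-U(zg+\theta)|\le7\xi^2M_{[0,d]}
\]
for every $z\in\CC$ and every $\xi$-majorant at $zg+\theta$. Each $F_S$ is admissible by Proposition~\ref{prop:compare}. By \eqref{eq:parity}, so is $(-1)^nF_S(-z)$, with $\theta=-\theta_S$. From now on $F$ is admissible. Our first majorant is available at every complex point.

\begin{lemma}\label{lem:complex}
Let $b=zg+\theta$ and $0<\xi\le1/2$, and suppose that $x_k\ge\max\{|b_k|,1/\xi\}$ for all $k$. With $\psi=\exp(0.113\,n\xi^2)$,
\[
 |F(z)-V(b)|\le(\psi-1)V(x),\qquad |F(z)|\le\psi V(x).
\]
\end{lemma}

\begin{proof}
The coefficients of $\log\cT_1(z)$ have the same moduli as those of $\log\frac{z/2}{\sin(z/2)}$, which are nonnegative. By \eqref{eq:dominate}, $\sum_i\partial_i^s\preceq\frac\ell2(2\partial/\ell)^s$. By Euler's identity, $\partial^jV_B(x)\le(\xi\ell)^jV_B(x)$. Expanding $\prod_i\cT_1(\partial_i)$ as an exponential therefore gives
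\[
 |U_B(b)-V_B(b)|\le\bigl((\xi/\sin\xi)^{\ell/2}-1\bigr)V_B(x).
\]
The numbers $V_B(x)$ satisfy the second condition in \eqref{eq:majorant}, since its left side is then $2\partial V_B(x)$. Hence $M_B=(\xi/\sin\xi)^{\ell/2}V_B(x)$ is a $\xi$-majorant. This proves both bounds with $(1+7\xi^2)(\xi/\sin\xi)^{d/2}$ in place of $\psi$. Finally, $\log(\xi/\sin\xi)\le\xi^2/5.9$ and $7+d/11.8\le0.113n$.
\end{proof}

The factor $\psi$ is large when $|z|$ is small compared with $\sqrt n$. On the real axis we avoid it by showing that the numbers $U_B(b)$ are their own majorant.

\begin{lemma}\label{lem:real}
For real $z\ge2$, put $b=zg+\theta$, $f(z)=U(b)$, and $\eta_z=7(2z-\frac{18}{17})^{-2}$. Then
\[
 f(z)\ge V\bigl(b-\tfrac1{17}\one\bigr),\qquad
 |F(z)-f(z)|\le\eta_zf(z),\qquad
 \frac n{z+2/7}\le\frac{f'(z)}{f(z)}\le\frac n{z-2/7}.
\]
\end{lemma}

\begin{proof}
Put $\xi=(2z-\frac{18}{17})^{-1}\le0.34$, so that $b_i-\frac1{17}\ge1/\xi$. Apply $\prod_i\cT_1(\partial_i)$ to Euler's identity for $V_B$. The commutator of $\cT_1(\partial_i)$ with $b_i$ is $\cT_1'(\partial_i)$, and we obtain
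\[
 (\ell-1)U_B=\sum_i\Bigl(b_i\partial_i+1-\frac{\partial_i}2\coth\frac{\partial_i}2\Bigr)U_B.
\]

We show by induction on $\ell$ that $M_B=U_B(b)$ is positive and satisfies \eqref{eq:majorant}. The case $\ell=1$ is trivial. Let $\ell\ge2$, and evaluate everything at $b$. By \eqref{eq:facets}, $\partial_iU_B=\sum_kG_{ik}U_{[p,k]}U_{[k,q]}>0$. Lemma~\ref{lem:derivative}, applied to the shorter blocks, gives $|\partial_i^sU_B|\le(2\xi)^{s-1}\partial_iU_B$. Since $(1-\xi\cot\xi)/(2\xi)<1/17$, we get
\begin{equation}\label{eq:euler}
 \Bigl|(\ell-1)U_B-\sum_ib_i\partial_iU_B\Bigr|\le\frac1{17}\partial U_B.
\end{equation}
Thus $(\ell-1)U_B\ge\sum_i(b_i-\frac1{17})\partial_iU_B\ge\xi^{-1}\partial U_B$, which completes the induction and proves the second assertion. Comparing the first of these inequalities with \eqref{eq:recursion} gives $U_B(b)\ge V_B(b-\frac1{17}\one)$, again by induction.

Finally, $f'=\sum_ig_i\partial_iU\ge2\partial U$, and $\partial_iU\le\frac2d\partial U$ by \eqref{eq:green}. So \eqref{eq:euler} gives
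\[
 |nf-zf'|\le\Bigl(\frac12+\frac2d+\frac1{17}\Bigr)\partial U\le\frac27f'.\qedhere
\]
\end{proof}

\section{Signs at the outer test points}\label{sec:outer}

For small $j$, the series $\sum_mF(m)t_j^m$ takes its sign from the term $m=j$. Lemma~\ref{lem:real} compares neighboring terms, except for the term $m=1$, which needs Lemma~\ref{lem:complex}. We use the values
\[
 \eta_2<0.81,\qquad\eta_3<0.29,\qquad\eta_5<0.09,\qquad\eta_6<0.06.
\]

\begin{proposition}\label{prop:outer}
If $F$ is admissible, $j\ge2$, and $5j^2\le d$, then $(-1)^j\sum_{m\ge1}F(m)t_j^m>1$.
\end{proposition}

\begin{proof}
Put $y=\pi\cot(j\pi/d)$ and $a_m=F(m)e^{-ym}$. Then $a_m>0$ for $m\ge2$. The inequalities $1-\varphi^2/2\le\varphi\cot\varphi\le1$ at $\varphi=j\pi/d$ give $n/j\le y\le d/j$. Also $n/j^2\ge4.98$.

\emph{The terms after $j$.} For $m\ge j$, Lemma~\ref{lem:real} gives
\[
 \frac{a_{m+1}}{a_m}\le\frac{1+\eta_j}{1-\eta_j}\exp\Bigl(n\log\frac{j+5/7}{j-2/7}-\frac nj\Bigr).
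\]
The logarithm is at most $((j+\frac57)(j-\frac27))^{-1/2}$. This is at most $1/(j+\frac17)$ for $j\ge2$, and at most $1/(j+0.19)$ for $j\ge6$. The ratio is therefore below $10e^{-8.5}$ for $j=2$, below $1.82e^{-1.41}$ for $3\le j\le5$, and below $1.13e^{-0.91}$ for $j\ge6$. In all cases
\begin{equation}\label{eq:up}
 a_{m+1}<0.46\,a_m\qquad(m\ge j).
\end{equation}

\emph{The terms before $j$.} For $3\le m\le j$, we have $y\le d/m$ and $\log\frac{m+2/7}{m-5/7}\ge\frac1{m-3/14}$. Hence
\[
 \frac{a_{m-1}}{a_m}\le\frac{1+\eta_{m-1}}{1-\eta_m}\exp\Bigl(\frac1m-\frac{3n}{14m^2}\Bigr).
\]
This is below $2.6e^{-5}<1/3$ for $m=3$. It is below $1.82e^{-1.9}<1/2$ for $m=4,5$, and below $1.16e^{-0.9}<1/2$ for $m\ge6$.

\emph{The first term.} Put $b'=2g+\theta-\frac1{17}\one$ and $x=\frac{68}{117}\bigl(b'+\frac12(\ee_1+\ee_n)\bigr)$. The bounds on $g$ and $\theta$ give $b'_k\ge50/17$ and $x_k\ge\max\{g_k+\theta_k,2\}$. By \eqref{eq:logder}, $V(x)\le e^{0.68}(68/117)^nV(b')$. Lemma~\ref{lem:complex} with $\xi=1/2$ bounds $|F(1)|$, while Lemma~\ref{lem:real} gives $F(2)\ge0.19V(b')$. Thus
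\[
 \frac{|a_1|}{a_2}\le\frac{e^{0.68}}{0.19}\Bigl(\frac{68}{117}\Bigr)^ne^{0.02825n+d/2}<17.4\,e^{-0.0144n}<\frac12.
\]

Now let $\Sigma_m=a_m-a_{m-1}+\cdots\pm a_1$. Then $\frac12a_2<\Sigma_2<\frac32a_2$, and inductively $\frac12a_m<\Sigma_m<a_m$ for $3\le m\le j$. By \eqref{eq:up}, the signed sum in the statement exceeds $\Sigma_j-a_{j+1}>0.04a_j$. Finally, \eqref{eq:volume} gives $a_j\ge a_2\ge0.19(50/17)^ne^{-d}>25$.
\end{proof}

The test point $t_1$ requires a lower bound at $m=1$. For this we return to the lattice points themselves.

\begin{proposition}\label{prop:first}
We have $\sum_{m\ge0}E(m)t_1^m<0$.
\end{proposition}

\begin{proof}
Since $|t_1|<|t_2|$, equations \eqref{eq:sum} and \eqref{eq:up} show that $E(m)5^{-nm}$ decreases for $m\ge2$. The sum is thus at most $1-E(1)5^{-n}+E(2)5^{-2n}$.

Lemma~\ref{lem:complex}, with $x=4(g-\one_S)$ and $\xi=1/4$, gives $F_S(2)\le4.03^nV(g-\one_S)$. By Lemmas~\ref{lem:chambers} and~\ref{lem:lower},
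\[
 E(2)\le8\cdot4.03^nE(1)<\tfrac12\,5^nE(1).
\]
The identity permutation and \eqref{eq:volume} give $E(1)\ge V(g)/8\ge(2e)^n/(8d^{5/2})>2\cdot5^n$. These two bounds prove the claim.
\end{proof}

\section{Signs at the central test points}\label{sec:central}

For larger $j$, the terms of the series nearly cancel. We replace the series by an integral along a ray on which the integrand has nearly constant argument. At $t=-1$, the series is understood as the value of its rational function.

\begin{proposition}\label{prop:central}
If $F$ is admissible, $5j^2>d$, and $j\le d/2$, then $(-1)^j\sum_{m\ge1}F(m)t_j^m>1$.
\end{proposition}

\begin{proof}
Put $\varphi=j\pi/d$, $y=\pi\cot\varphi$, and $\tau=n\sin(\varphi)/\pi$. Since $j\ge8$, the angle $\varphi$ is at least $8\pi/d$ and at least $\pi/\sqrt{5d}$. Both numbers lie in $(0,0.1)$, where $\sin s\ge0.998s$. Therefore
\begin{equation}\label{eq:tau}
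 \tau\ge7.95,\qquad n\le5.04\,\tau^2.
\end{equation}

Let $\Gamma$ run vertically from $\frac12$ to $\frac12+\ii\sin\varphi$, horizontally to $e^{\ii\varphi}$, and then along the ray $z=\rho e^{\ii\varphi}$, $\rho\ge1$. Apply the residue theorem to $F(z)e^{-yz}/\sin\pi z$ between $\Gamma$ and its conjugate. This gives
\begin{equation}\label{eq:contour}
 \sum_{m\ge1}F(m)t_j^m=2\re\int_\Gamma\frac{F(z)e^{-(y-\ii\pi)z}}{1-e^{2\pi\ii z}}\,dz.
\end{equation}
The case $y=0$ follows by continuity, with $\Gamma$ fixed.

On the ray, $(y-\ii\pi)z=n\rho/\tau$. Since $e^{\ii d\varphi}=(-1)^j$, the integrand multiplied by $(-1)^j$ is $J(\rho)\,d\rho$, where
\[
 J(\rho)=\frac{e^{-\ii n\varphi}F(z)\,e^{-n\rho/\tau}}{1-e^{2\pi\ii z}}.
\]
For $\rho\ge3/2$ we use Lemma~\ref{lem:complex} with $b=zg+\theta$, $x_k=|b_k|$, and $\xi=1/(2\rho-1)$. Put $v(\rho)=V(x)e^{-n\rho/\tau}$ and $v_*=v(0.8\tau)$. We have $x_k=g_k|\rho+\delta_k|$ for constants $|\delta_k|\le1/2$, so $(\log x_k)'\ge1/(\rho+\frac12)$. As $V$ is homogeneous with nonnegative coefficients,
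\begin{equation}\label{eq:slope}
 \frac{v'(\rho)}{v(\rho)}\ge\frac n{\rho+1/2}-\frac n\tau.
\end{equation}
We divide $\Gamma$ into three parts.

\emph{The part $\rho\ge0.8\tau$.} Here \eqref{eq:tau} gives $\xi\le1/(1.474\tau)$, and hence
\[
 \psi<1.31,\qquad \xi\sin\varphi<0.0084,\qquad |e^{2\pi\ii z}|\le e^{-1.6\pi^2/5.04}<0.044.
\]
Write $e^{-\ii\varphi}b_k=\rho g_k+\theta_ke^{-\ii\varphi}=x_ke^{\ii\gamma_k}$. Comparing real and imaginary parts gives
\[
 n|\gamma_k|\le\frac{\pi\tau}{4\rho-1}<1.023\quad(1<k<n),\qquad
 x_k|\gamma_k|\le1.01\sin\varphi\quad(k=1,n).
\]
For each monomial $b^c$ of $V$, it follows that
\[
 \re\bigl(e^{-\ii n\varphi}b^c\bigr)\ge x^c\bigl(\cos1.023-c_1|\gamma_1|-c_n|\gamma_n|\bigr).
\]
On summing over the monomials, the factor $c_k$ produces $x_k\partial_kV(x)$. So \eqref{eq:logder} gives
\[
 \re\bigl(e^{-\ii n\varphi}V(b)\bigr)\ge(\cos1.023-4.04\,\xi\sin\varphi)V(x)\ge0.486\,V(x).
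\]
By Lemma~\ref{lem:complex},
\[
 \re J(\rho)\ge\Bigl(0.486-0.31-1.31\cdot\frac{0.044}{0.956}\Bigr)v(\rho)\ge0.11\,v(\rho).
\]
For $0.9\le s\le1$, equation \eqref{eq:slope} and $1/(2\tau)<0.063$ give
\[
 \frac1n\log\frac{v(s\tau)}{v_*}\ge\log\frac{s+0.063}{0.863}-(s-0.8)>0.0084.
\]
By concavity, the last inequality need only be checked at $s=0.9$ and $s=1$. Hence $v\ge8v_*$ on $[0.9\tau,\tau]$, and the real part of the integral over this part is at least $0.088\,\tau v_*$.

\emph{The part $3/2\le\rho\le0.8\tau$.} Here $|J|\le\omega$, where $\omega(\rho)=\psi v(\rho)/(1-e^{-2\pi\rho\sin\varphi})$. The denominator has logarithmic derivative at most $1/\rho$. By \eqref{eq:slope},
\[
 \frac\tau n\,\frac{\omega'}{\omega}\ge\frac{\tau}{\rho+1/2}
 \Bigl[1-\frac{0.452(\rho+1/2)}{(2\rho-1)^3}-\frac{\rho+1/2}{n\rho}\Bigr]-1.
\]
For $\rho\le4$, the bracket is at least $0.88$ and the fraction before it is at least $7.95/4.5$. For $\rho\ge4$, they are at least $0.989$ and $1/0.863$. In both cases the right side exceeds $0.14$. Since $\omega(0.8\tau)<1.38v_*$, the integral of $|J|$ over this part is at most
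\[
 \frac{1.38\,\tau v_*}{0.14\,n}<0.039\,\tau v_*.
\]

\emph{The initial part.} It has length at most $2$ and lies in the first quadrant of the disk $|z|\le3/2$. On it, $|e^{-(y-\ii\pi)z}|\le1$ and $|1-e^{2\pi\ii z}|\ge1/d$. Lemma~\ref{lem:complex}, with $x=2g$ and $\xi=1/4$, bounds the integral by $2d\cdot2.02^nV(g)$. On the other hand,
\[
 v_*\ge\bigl((0.8\tau-\tfrac12)e^{-0.8}\bigr)^nV(g)\ge2.6^nV(g).
\]
So this part contributes less than $0.001\,\tau v_*$ in modulus.

By \eqref{eq:contour}, the signed sum is at least $2(0.088-0.039-0.001)\tau v_*>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\mathcal E(t)=\sum_{m\ge0}E(m)t^m$. By \eqref{eq:sum}, $E(0)=1$, and Propositions~\ref{prop:outer}, \ref{prop:first}, and~\ref{prop:central}, we have $(-1)^j\mathcal E(t_j)>0$ for $1\le j\le d/2$.

For $d/2<j\le d-2$, we have $t_j=1/t_{d-j}$. As rational functions,
\[
 \mathcal E(t)=(-1)^d\sum_{m\ge1}(-1)^nE(-m)\,t^{-m}.
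\]
The polynomial $(-1)^nE(-z)$ is a sum of admissible polynomials. Propositions~\ref{prop:outer} and~\ref{prop:central} show that $\mathcal E(t_j)$ has sign $(-1)^d(-1)^{d-j}=(-1)^j$.

In the chamber of the identity, $u=\one$ satisfies $u>0$ and $Lu<g$. It gives a relative interior lattice point, so $H_{P,\lambda}$ has degree $n$ and positive leading coefficient. Also $H_{P,\lambda}(0)=1$. Thus $H_{P,\lambda}(t)=(1-t)^d\mathcal E(t)$ changes sign in each of the $n$ intervals $(t_j,t_{j-1})$, and this accounts for all its zeros.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:posets} and~\ref{cor:chain}]
For $d\ge256$, apply Theorem~\ref{thm:main} with $\lambda=2k(1,\ldots,d)$. For $d\le255$, the theorem of Jochemko quoted in the introduction covers $k\ge254$, which leaves finitely many pairs. For the chain with $k=1$, the range $d\le255$ is contained in \cite[Theorem~3]{deCastro}, which states that all zeros of $H_d$ are real and negative for $d\le1000$.
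\end{proof}

\section{Conclusion and the remaining posets}\label{sec:conclusion}

For $d\ge256$, the real-rootedness of $H_d(t)$ does not depend on the closed formula available for the chain. The poset enters the proof only through the descent sets of its linear extensions. A descent set changes each argument of the volume polynomial by at most one, and with gaps of at least two this is too little to move a zero past a test point. Since the test points are common to all the polynomials in Theorem~\ref{thm:main} with the same $d$, their nonzero nonnegative combinations are real-rooted as well.

We have not proved the following statement in full.

\begin{conjecture}\label{conj:all}
For every finite poset $P$, the $h^*$-polynomial of $2\Pi_P$ has only real zeros.
\end{conjecture}

By Theorem~\ref{thm:main}, a counterexample has at most $255$ elements. It is neither a chain, by Corollary~\ref{cor:chain}, nor an antichain, by the theorem on zonotopes. The constant $256$ has not been optimized, but some lower bound on $d$ is necessary in Theorem~\ref{thm:main}, because $H_3(t)=(1+t)^2$ has a double zero.

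\begin{thebibliography}{99}

\bibitem{BJM} M. Beck, K. Jochemko, and E. McCullough, $h^*$-polynomials of zonotopes, \emph{Trans. Amer. Math. Soc.} 371 (2019), 2021--2042.

\bibitem{BRS} A. E. Black, S. Rehberg, and R. Sanyal, Poset permutahedra, 2025.

\bibitem{BrionVergne} M. Brion and M. Vergne, Residue formulae, vector partition functions and lattice points in rational polytopes, \emph{J. Amer. Math. Soc.} 10 (1997), 797--833.

\bibitem{CaoFu} Y. Cao and H. Fu, Real-rooted Ehrhart $h^*$-polynomials of crown posets and wheel and whirl matroids, arXiv:2610.40496, 2026.

\bibitem{DavisSagan} R. Davis and B. Sagan, Pattern-avoiding polytopes, \emph{European J. Combin.} 74 (2018), 48--84.

\bibitem{deCastro} P. M. M. de Castro, On the real-rootedness of Ehrhart $h^*$-polynomials of $(132,213)$-avoiding permutahedra, arXiv:2609.06096, 2026.

\bibitem{Jochemko} K. Jochemko, On the real-rootedness of the Veronese construction for rational formal power series, \emph{Int. Math. Res. Not.} (2018); arXiv:1602.09139.

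\bibitem{NadeauTewari} P. Nadeau and V. Tewari, The permutahedral variety, mixed Eulerian numbers, and principal specializations of Schubert polynomials, \emph{Int. Math. Res. Not.} (2023).

\bibitem{Nill} B. Nill, Lattice polytopes of large width have real-rooted (local) Ehrhart $h^*$-polynomials, arXiv:2608.03635, 2026.

\bibitem{Postnikov} A. Postnikov, Permutohedra, associahedra, and beyond, \emph{Int. Math. Res. Not.} (2009), 1026--1106.

\bibitem{PK} A. V. Pukhlikov and A. G. Khovanskii, A Riemann--Roch theorem for integrals and sums of quasipolynomials over virtual polytopes, \emph{St. Petersburg Math. J.} 4 (1993), 789--812.

\bibitem{Stanley} R. P. Stanley, \emph{Enumerative Combinatorics}, Vol.~1, 2nd ed., Cambridge University Press, 2012.

\bibitem{Stembridge} J. R. Stembridge, Counterexamples to the poset conjectures of Neggers, Stanley, and Stembridge, \emph{Trans. Amer. Math. Soc.} 359 (2007), 1115--1128.

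\end{thebibliography}

\end{document}
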